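\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\<{\langle}
\def\>{\rangle}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}

\begin{document}

\title[The first eigenvalue on Sasakian manifolds]{A sharp lower bound for the first eigenvalue on Sasakian 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal constant in the Zhong-Yang inequality for the sub-Laplacian of a closed Sasakian $3$-manifold with nonnegative Webster curvature. It is $8$, and not $\pi^2$. In dimension $2n+1\geq 5$ we show that the optimal constant lies between $\frac{n+2}{n+3}\pi^2$ and $\pi^2$.
\end{abstract}

\maketitle

\section{Introduction}

On a closed Riemannian manifold with nonnegative Ricci curvature, the first nonzero eigenvalue $\lambda_1$ of the Laplacian is controlled from below by the diameter $d$. This was discovered by Li-Yau \cite{LY}, and the optimal form $\lambda_1\geq \pi^2/d^2$ is due to Zhong-Yang \cite{ZY}. Kr\"oger \cite{Kr}, Chen-Wang \cite{CW} and Bakry-Qian \cite{BQ} placed this inequality in a general theory of comparison with one dimensional models. Wang-Xia \cite{WX} extended the gradient comparison of that theory to Finsler manifolds, where the models, and hence the constant $\pi^2$, are unchanged.

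It is natural to ask what happens in sub-Riemannian geometry. The basic examples are Sasakian manifolds, equipped with the sub-Laplacian and the Carnot-Carath\'eodory distance. Under a positive curvature bound, sharp estimates of Lichnerowicz type go back to Greenleaf \cite{Gr}. The case of nonnegative curvature is less understood, one reason being that even the Heisenberg group satisfies no curvature-dimension condition $CD(K,N)$ \cite{Ju}. In dimension three, Chang-Chiu \cite{CC} obtained an estimate $\lambda_1\geq c/d^2$ by the method of Li-Yau. Poincar\'e inequalities in all dimensions follow from the generalized curvature-dimension inequality of Baudoin-Garofalo \cite{BG,BBG}, and explicit ones follow from the measure contraction property \cite{AL,HM}. The best explicit bound known to us is $\lambda_1\geq \pi^2/(4d^2)$. It comes from the quasi curvature-dimension condition of E.~Milman \cite{Mi}, under suitable nonnegativity assumptions on the curvature. To our knowledge, the optimal constant has not been found in any dimension, and it has not been decided whether the Zhong-Yang inequality remains true. We answer both questions in dimension three.

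\

Our main theorem reads as follows.

\begin{theorem}\label{main}
Let $M$ be a closed connected Sasakian $3$-manifold with nonnegative Webster curvature. Let $\lambda_1$ be the first nonzero eigenvalue of its sub-Laplacian and $d$ its Carnot-Carath\'eodory diameter. Then
\begin{equation}\label{eight}
\lambda_1\geq \frac{8}{d^2}.
\end{equation}
The constant is optimal: there is a sequence of Sasakian structures on $S^3$ with nonnegative Webster curvature along which $\lambda_1d^2\to 8$.
\end{theorem}

The notions used here are recalled in Section 2. Since $8<\pi^2$, the Zhong-Yang inequality is false for the sub-Laplacian. By the variational characterization of $\lambda_1$, Theorem \ref{main} can be restated as a Poincar\'e inequality.

\begin{theorem}
If $M$ is as in Theorem \ref{main} and $u$ is a smooth function with mean value $\bar u$, then
$$\int_M (u-\bar u)^2\,dm\leq \frac{d^2}{8}\int_M|\nabla u|^2\,dm,$$
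where $\nabla$ is the horizontal gradient. The constant $\frac18$ cannot be lowered.
\end{theorem}

In higher dimensions we obtain a bound which becomes sharp as the dimension grows.

\begin{theorem}\label{high}
Let $M^{2n+1}$, $n\geq 2$, be a closed connected Sasakian manifold with nonnegative Webster Ricci curvature. Then
$$\lambda_1\geq \frac{n+2}{n+3}\,\frac{\pi^2}{d^2}.$$
For no $n$ can the factor $\frac{n+2}{n+3}$ be replaced by a number greater than $1$.
\end{theorem}

We do not know whether the factor can be replaced by $1$ when $n\geq2$.

The main tool is a comparison of the gradient of an eigenfunction with that of a one dimensional model, in the manner of \cite{Kr,BQ,WX}. The eigenfunction can be chosen complex valued, with a definite frequency $\mu$ along the Reeb flow. The constant $8$ comes from eigenfunctions which are CR functions. For these we use a different model, the function $te^{-\mu t^2/4}$, and the resulting comparison (Theorem \ref{grad}) can also be read as a Schwarz lemma in the style of Ahlfors \cite{Ah}.

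The remaining eigenfunctions have to be shown to do better. For small $\mu$ we apply the Riemannian theory to the canonical variation of the metric, a familiar device in this subject (compare \cite{BG}). For large $\mu$ we use the Bochner-Kodaira formula. These two arguments leave a range of frequencies uncovered, and together they give only $\lambda_1\geq 3\pi^2/(4d^2)$. We close the gap by a second comparison result (Theorem \ref{zeros}). In that range the eigenfunction is forced to vanish at the cone points of the space of Reeb orbits, and we play these zeros against Bishop's volume comparison. This step is a weighted version of the zero counting behind the Dirac eigenvalue estimates of B\"ar \cite{Ba} and Ferus-Leschke-Pedit-Pinkall \cite{FLPP}.

\

In Section 2 we collect the facts from Sasakian geometry that we need. Section 3 contains the two comparison theorems and the proof of Theorem \ref{main}. Theorem \ref{high} is proved in Section 4.

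\section{Preliminaries on Sasakian geometry}

A general reference for this section is \cite{BoG}.

\subsection{Sasakian structures}

Let $M^{2n+1}$ be a closed connected manifold with a contact form $\eta$. Let $H=\ker\eta$, and let $\xi$ be the Reeb field. Let $J$ be an integrable complex structure on $H$ such that $g(X,Y)=d\eta(X,JY)$ is a metric on $H$. Our convention is that $d\eta(X,Y)=-\eta([X,Y])$ for horizontal $X,Y$. The structure is \textit{Sasakian} if the flow of $\xi$ preserves $J$.

In this case $M$ is locally the product of a K\"ahler manifold $(U,g,\omega)$ and an interval with coordinate $s$, and
$$\eta=ds+\vartheta,\qquad d\vartheta=\omega,\qquad \xi=\partial_s.$$
We write $Ric$ for the Ricci tensor of $U$. This is the \textit{Webster Ricci curvature}, that is, the horizontal Ricci tensor of the Tanaka-Webster connection. If $n=1$, then $Ric=Kg$, and we call $K$ the \textit{Webster curvature}. Functions invariant under the Reeb flow are called \textit{basic}.

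The \textit{Carnot-Carath\'eodory distance} is the infimum of the lengths of horizontal curves joining two points, and $d$ is the corresponding diameter. We use the measure $dm=\eta\wedge\omega^n/n!$.

\subsection{The sub-Laplacian and the Reeb frequency}

Let $\nabla u$ be the horizontal gradient of $u$ and $\Delta u=\mathrm{div}(\nabla u)$ the \textit{sub-Laplacian}. Its spectrum is discrete and its eigenfunctions are smooth. The product $\lambda_1d^2$ does not change when $\eta$ is multiplied by a constant.

The operator $\xi$ is skew-symmetric and commutes with $\Delta$. Hence every eigenspace contains a complex function $f\not\equiv0$ with
\begin{equation}\label{eig}
\Delta f=-\lambda f,\qquad \xi f=i\mu f,\qquad \mu\geq0.
\end{equation}
The sign of $\mu$ is arranged by conjugating $f$. We call $\mu$ the \textit{frequency} of $f$.

Locally $f=e^{i\mu s}F$, and horizontal differentiation of $f$ corresponds to the connection $d-i\mu\vartheta$ acting on $F$. So a function of frequency $\mu$ is locally a section of a Hermitian line bundle over $U$ with curvature $-i\mu\omega$. In a unitary frame $Z_j=(e_j-iJe_j)/\sqrt2$ we write $f_j=\nabla_jf$ and $f_{\bar j}=\nabla_{\bar j}f$. The tensors $\nabla_k f_j$ and $\nabla_{\bar k}f_{\bar j}$ are symmetric, and
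\begin{equation}\label{comm}
\nabla_jf_{\bar k}-\nabla_{\bar k}f_j=\mu\delta_{jk}f,\qquad \Delta f=2\sum_j\nabla_jf_{\bar j}-n\mu f.
\end{equation}
The function $f$ is a \textit{CR function} if $\bar\partial_bf=(f_{\bar j})$ vanishes. By \eqref{comm}, a CR function of frequency $\mu$ is an eigenfunction with eigenvalue $n\mu$.

\subsection{The Bochner-Kodaira formula}

The next lemma is classical. We include the computation in order to fix the constants.

\begin{lemma}\label{kod}
Assume that $Ric\geq0$ and let $f$ satisfy \eqref{eig}. Then either $f$ is CR and $\lambda=n\mu$, or $\lambda\geq(n+2)\mu$.
\end{lemma}

\begin{proof}
By \eqref{comm}, $\sum_j\nabla_jf_{\bar j}=-\frac12(\lambda-n\mu)f$. Using the symmetry of $\nabla_{\bar k}f_{\bar j}$, integrating by parts and commuting $\nabla_j$ with $\nabla_{\bar k}$, we get
\begin{align*}
\int_M\sum_{j,k}|\nabla_{\bar k}f_{\bar j}|^2dm&=-\int_M\sum_{j,k}(\nabla_j\nabla_{\bar k}f_{\bar j})\,\overline{f_{\bar k}}\,dm\\
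&=\int_M\Big\{\Big(\frac{\lambda-n\mu}{2}-\mu\Big)|\bar\partial_bf|^2-Ric(\bar\partial_bf,\bar\partial_bf)\Big\}dm,
\end{align*}
where $Ric$ is regarded as a Hermitian form. If $\bar\partial_bf\not\equiv0$, this forces $\lambda-n\mu\geq2\mu$.
\end{proof}

\subsection{The canonical variation}

We shall use the following result from \cite{CW,BQ}, which is also the Riemannian case of \cite[Theorem 1.1]{WX} with $N=\infty$. \textit{On a closed Riemannian manifold of diameter $\delta$ with Ricci curvature at least $\kappa\in\R$, the first nonzero eigenvalue is at least the first nonzero Neumann eigenvalue $\bar\lambda$ of $y''-\kappa ty'$ on $(-\frac\delta2,\frac\delta2)$.}

If $y$ is the corresponding eigenfunction, then $z=y'$ vanishes at both endpoints and solves $z''-\kappa tz'-\kappa z=-\bar\lambda z$. Multiplying by $z$ and integrating gives the known bound (see \cite{FLL})
\begin{equation}\label{half}
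\bar\lambda=\frac{\int z'^2}{\int z^2}+\frac\kappa2\geq\frac{\pi^2}{\delta^2}+\frac\kappa2.
\end{equation}

\begin{lemma}\label{can}
Assume that $Ric\geq0$ and let $f$ be a nonconstant solution of \eqref{eig}. Then $\lambda\geq\pi^2/d^2-\mu$.
\end{lemma}

\begin{proof}
For $\nu>0$ consider the Riemannian metric $g_\nu=g+\nu^{-1}\eta\otimes\eta$. Its diameter is at most $d$, and its Laplacian is $\Delta+\nu\xi^2$. By O'Neill's formulas \cite[Chapter 9]{Be}, its Ricci tensor equals $Ric-\frac{1}{2\nu}g$ on $H$ and $\frac{n}{2\nu}g_\nu$ on $\R\xi$. The mixed terms vanish because $\omega$ is parallel. So we may take $\kappa=-\frac1{2\nu}$ in \eqref{half}, and we obtain
$$\lambda+\nu\mu^2\geq\frac{\pi^2}{d^2}-\frac1{4\nu}.$$
Choose $\nu=\frac1{2\mu}$ if $\mu>0$, and let $\nu\to\infty$ if $\mu=0$.
\end{proof}

\subsection{Quasi-regular 3-manifolds}\label{qr}

Let $n=1$. The structure is \textit{quasi-regular} if the Reeb flow is periodic. The space of orbits is then a closed orbifold Riemann surface $\Sigma$, with Gauss curvature $K$ and diameter at most $d$. We denote by $|\Sigma|$ its area and by $\alpha_p$ the order of a point $p\in\Sigma$, so that $\alpha_p=1$ except at finitely many cone points.

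Suppose that $K\geq0$. By the Gauss-Bonnet formula, $\Sigma$ is either a torus without cone points, or a sphere with
\begin{equation}\label{GB}
\sum_p\Big(1-\frac1{\alpha_p}\Big)\leq2.
\end{equation}
Bishop's inequality holds on orbifolds \cite{Bo}. Applied to the ball of radius $d$ around any $p\in\Sigma$, it gives
\begin{equation}\label{bishop}
|\Sigma|\leq\frac{\pi d^2}{\alpha_p}.
\end{equation}

If there is a nonzero function of frequency $\mu$, then all such functions are the sections of an orbifold line bundle $L$ over $\Sigma$, with $\deg L=\mu|\Sigma|/2\pi$. The holomorphic sections of $L^k$ are the CR functions of frequency $k\mu$.

We recall how these sections are counted (see \cite{FS}). Take a nonzero meromorphic section $S$ of $L$, and let $a_p$ be its order at $p$ in a uniformizing coordinate. Then $\deg L=\sum_pa_p/\alpha_p$. Every meromorphic section of $L^k$ is $S^k$ times a meromorphic function on the underlying surface. Hence, if $\Sigma$ is a sphere,
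\begin{equation}\label{RR}
L^k\hbox{ has a nonzero holomorphic section}\iff\sum_p\Big\lfloor\frac{ka_p}{\alpha_p}\Big\rfloor\geq0.
\end{equation}

\begin{lemma}\label{approx}
It suffices to prove \eqref{eight} for quasi-regular structures.
\end{lemma}

\begin{proof}
Suppose that $K\geq 0$ and that the structure is not quasi-regular. The closure of the Reeb flow in the automorphism group is then a torus $T$ of dimension at least two.

We first show that $K\not\equiv0$. Take $X$ in the Lie algebra of $T$, not a multiple of $\xi$. The function $h=\eta(X)$ is basic and the horizontal part of $X$ is $J\nabla h$, so $h$ is not constant. Since $J\nabla h$ is a Killing field of the local quotients, $\nabla^2h=\frac12(\Delta h)g$. Bochner's formula gives $\int_MK|\nabla h|^2dm=\frac12\int_M(\Delta h)^2dm>0$.

Thus the mean value $\bar K$ of $K$ is positive. Let $\varphi$ be a basic solution of $\Delta\varphi=K-\bar K$. For small $\varepsilon>0$, choose the constant $c_\varepsilon$ so that $\rho_\varepsilon=c_\varepsilon e^{2\varepsilon\varphi}$ has mean value $1$. Let $\chi_\varepsilon$ be the basic solution of $\Delta\chi_\varepsilon=\rho_\varepsilon-1$ with mean value $0$. Set $\eta_\varepsilon=\eta-d\chi_\varepsilon\circ J$, where $J\xi=0$. This form defines a $T$-invariant Sasakian structure with Reeb field $\xi$ and transverse metric $\rho_\varepsilon g$. Its curvature is
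$$\rho_\varepsilon^{-1}\big((1-\varepsilon)K+\varepsilon\bar K\big)>0.$$

Now follow Rukimbira \cite{Ru}. Choose $\xi'$ in the Lie algebra of $T$, close to $\xi$ and generating a circle. The form $\eta_\varepsilon/\eta_\varepsilon(\xi')$, together with the CR structure of $\eta_\varepsilon$, is Sasakian with Reeb field $\xi'$. Its curvature is positive if $\xi'$ is close enough to $\xi$.

So the given structure is a smooth limit of quasi-regular ones with $K>0$. By Gray's stability theorem we may assume, after applying diffeomorphisms converging to the identity, that they all have the contact distribution $H$. The metrics on $H$ and the volume forms then converge uniformly. Therefore $\lambda_1$ and $d$ converge.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $n=1$ and $K\geq0$. For a local orthonormal frame $e_1,e_2=Je_1$ of $H$ we put
$$D=\nabla_{e_1}-i\nabla_{e_2},\qquad\bar D=\nabla_{e_1}+i\nabla_{e_2}.$$
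By \eqref{comm}, a solution of \eqref{eig} satisfies
\begin{equation}\label{DD}
D\bar Df=-(\lambda-\mu)f.
\end{equation}

We begin with the one dimensional model. For $\mu>0$ set
$$R=\sqrt{\frac2\mu},\qquad v(t)=\frac tR\exp\Big(\frac12-\frac{t^2}{2R^2}\Big),\qquad V(t)=\frac{v'(t)}{v(t)}=\frac1t-\frac{\mu t}2.$$
The function $v$ increases from $0$ to $1$ on $[0,R]$ and solves
$$v''+\frac1tv'-V^2v=-\mu v,\qquad v(0)=0,\qquad v'(R)=0.$$
Up to a constant, it is the modulus of the CR function $ze^{-\mu|z|^2/4+i\mu s}$ on the Heisenberg group.

The constant $8$ is produced by the following gradient comparison.

\begin{theorem}\label{grad}
Let $M$ be as in Theorem \ref{main}. Let $f$ be a CR function of frequency $\mu>0$ with $\max|f|\leq1$. Then, on $\{f\neq0\}$,
\begin{equation}\label{gc}
\big|\nabla|f|\big|\leq v'\big(v^{-1}(|f|)\big).
\end{equation}
\end{theorem}

\begin{proof}
Replacing $f$ by $cf$ and letting $c\uparrow1$ at the end, we may assume that $\max|f|<1$. Put
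$$t=v^{-1}(|f|)\in[0,R),\qquad\sigma=\frac{|Df|}{2v'(t)}.$$
Since $v$ is odd and analytic, $v'(t)$ is a smooth positive function of $|f|^2$. So $\sigma^2$ is a smooth basic function on $M$. Since $\bar Df=0$, we have $|\nabla|f||=\frac12|Df|$ on $\{f\neq0\}$. We must therefore show that $\sigma\leq1$.

We first compute on the set where $f\neq0$ and $\sigma\neq0$. The basic function $w=\log|f|$ satisfies $\Delta w=-\mu$ and $|\nabla w|=\sigma V(t)$. Take $e_1=\nabla w/|\nabla w|$. Bochner's formula on the local quotient surface gives
\begin{equation}\label{logb}
\Delta\log|\nabla w|=K+\frac{w_{22}^2-w_{11}^2}{|\nabla w|^2}=K+\frac{\mu(\mu+2w_{11})}{|\nabla w|^2}.
\end{equation}
Regard $\log V(t)$ as a function $y$ of $w=\log v(t)$. Then
$$y'=\frac{V'}{V^2},\qquad y''=\frac{VV''-2V'^2}{V^4},$$
and the formula for $V$ shows that
\begin{equation}\label{model}
VV''-2V'^2=\mu^2+3\mu V'=-\Big(\frac{3\mu}{t^2}+\frac{\mu^2}2\Big).
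\end{equation}
Let $Q=\log\sigma=\log|\nabla w|-y(w)$. We have
$$\frac{w_{11}}{|\nabla w|^2}=\frac{\<\nabla Q,\nabla w\>}{|\nabla w|^2}+y'.$$
Combining this with \eqref{logb} and \eqref{model}, we find
\begin{align}
\Delta Q-2\mu\frac{\<\nabla Q,\nabla w\>}{|\nabla w|^2}&=K+\frac{\mu^2}{\sigma^2V^2}+3\mu y'-\sigma^2V^2y''\nonumber\\
&=K+\frac{\sigma^2-1}{(tV)^2}\Big(3\mu+\frac{\mu^2t^2}2-\frac{\mu^2t^2}{\sigma^2}\Big).\label{Q}
\end{align}

Now let $x$ be a zero of $f$ with $\sigma(x)\neq0$. It is a limit of points where $f\neq0$. As we approach $x$, we have $1/|\nabla w|\to0$ and $tV\to1$. By continuity, \eqref{Q} holds at $x$ as well, with the term containing $\nabla Q$ replaced by $0$.

Suppose that $\sigma$ has a maximum greater than $1$ at $x_0$. At $x_0$ the left hand side of \eqref{Q} is nonpositive. Since $\mu t^2<2$, the last bracket in \eqref{Q} is at least $3\mu-\frac12\mu^2t^2>2\mu$. So the right hand side is positive, a contradiction.
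\end{proof}

\begin{corollary}\label{CR}
If $M$ carries a nonzero CR function of frequency $\mu>0$, then $\mu\geq8/d^2$.
\end{corollary}

\begin{proof}
Normalize the function $f$ so that $\max|f|=c<1$. Let $t=v^{-1}(|f|)$ and define the smooth map
$$\Psi=\frac{v^{-1}(|f|)}{|f|}\,f:M\to\C.$$
Where $f\neq0$, write locally $f=e^{w+i\theta}$, so that $\Psi=te^{i\theta}$. The Cauchy-Riemann equations say that $\nabla\theta=J\nabla w=V(t)J\nabla t$. For $X\in H$, Theorem \ref{grad} and the inequality $0<tV\leq1$ give
$$|d\Psi(X)|^2=\<\nabla t,X\>^2+(tV)^2\<J\nabla t,X\>^2\leq|\nabla t|^2|X|^2\leq|X|^2.$$
By continuity $|d\Psi(X)|\leq|X|$ everywhere, so $\Psi$ is $1$-Lipschitz for the Carnot-Carath\'eodory distance.

Let $x_1$ be a point with $|f(x_1)|=c$, and let $x_2$ be its image under the Reeb flow at time $\pi/\mu$. Then $\Psi(x_2)=-\Psi(x_1)$, and hence $d\geq2v^{-1}(c)$. Letting $c\uparrow1$ we get $d\geq2R=\sqrt{8/\mu}$.
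\end{proof}

Our second comparison theorem applies when there are no CR functions to work with.

\begin{theorem}\label{zeros}
Let $M$ be as in Theorem \ref{main} and quasi-regular. Let $f$ satisfy \eqref{eig} with $\mu>0$. Assume that $M$ has no nonzero CR function of frequency $\mu$ or $2\mu$. Then
\begin{equation}\label{logest}
\lambda\geq\mu+\frac{4\mu}{\log(1+\mu d^2)}.
\end{equation}
\end{theorem}

\begin{proof}
We use the notation of Section \ref{qr} and view $f$ as a section of $L$. By Lemma \ref{kod}, $\Lambda:=\lambda-\mu>0$. Put $q=\Lambda^{-1/2}\bar Df$. This is a section of $L\otimes T\Sigma$, a bundle with curvature $-i(\mu+K)\omega$. By \eqref{DD},
\begin{equation}\label{dirac}
\bar Df=\sqrt\Lambda\,q,\qquad Dq=-\sqrt\Lambda\,f.
\end{equation}

Fix $p\in\Sigma$, a uniformizing holomorphic coordinate $z$ centered at $p$, and unitary frames of the two bundles. By unique continuation \cite{Ar}, $f$ does not vanish to infinite order at $p$. Let $k_p\geq0$ be the order of vanishing of the pair $(f,q)$. By \eqref{dirac}, $|\partial_{\bar z}f|+|\partial_zq|\leq C(|f|+|q|)$. So the leading term of $f$ is holomorphic and that of $q$ is antiholomorphic:
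\begin{equation}\label{lead}
f=\gamma_1z^{k_p}+O(|z|^{k_p+1}),\qquad q=\gamma_2\bar z^{k_p}+O(|z|^{k_p+1}),\qquad(\gamma_1,\gamma_2)\neq(0,0).
\end{equation}
In particular the set $Z$ of common zeros of $f$ and $q$ is finite. If one of $f,q$ vanished on an open set, then by \eqref{dirac} so would the other. Hence $\{fq\neq0\}$ is dense. Define
$$N=\frac{2\pi}{|\Sigma|}\Big(\sum_p\frac{k_p}{\alpha_p}-\deg L\Big)=\frac{2\pi}{|\Sigma|}\sum_p\frac{k_p}{\alpha_p}-\mu.$$
We shall bound $N$ from both sides.

\

\noindent{\bf Step 1.} We claim that
\begin{equation}\label{Nlow}
N\geq\frac2{d^2}.
\end{equation}

A line bundle of positive degree on a torus has a nonzero holomorphic section. So $\Sigma$ is a sphere. Write $a_p=b_p\alpha_p+r_p$ with integers $b_p$ and $0\leq r_p<\alpha_p$, and let $b=\sum_pb_p$. By \eqref{RR} with $k=1$ we have $b\leq-1$. On the other hand, \eqref{GB} gives
$$0<\deg L=b+\sum_p\frac{r_p}{\alpha_p}\leq b+2.$$
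Hence $b=-1$. Now \eqref{RR} with $k=2$ says that
$$-2+\#\{p:2r_p\geq\alpha_p\}\leq-1.$$
So there is a point $P\in\Sigma$ such that $2r_p<\alpha_p$ for all $p\neq P$.

Let $p\neq P$, and choose $z$ so that the isotropy group acts by rotations. In the local holomorphic frame $z^{-a_p}S$, the section $f$ is given by a function $F$ for which $z^{-a_p}F$ is invariant. Therefore only monomials $z^j\bar z^l$ with $j-l\equiv r_p\pmod{\alpha_p}$ occur in the Taylor series of $F$. If $j\geq l$, such a monomial is either $z^{r_p}$ or of degree greater than $r_p$. If $j<l$, its degree is at least $\alpha_p-r_p>r_p$. Thus $F$ and $\partial_{\bar z}F$ are both $O(|z|^{r_p})$, which means that $k_p\geq r_p$. It follows that
$$\sum_p\frac{k_p}{\alpha_p}\geq\sum_{p\neq P}\frac{r_p}{\alpha_p}=\deg L+1-\frac{r_P}{\alpha_P}\geq\deg L+\frac1{\alpha_P}.$$
So $N\geq2\pi/(\alpha_P|\Sigma|)$, and \eqref{Nlow} follows from \eqref{bishop}.

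\

\noindent{\bf Step 2.} We claim that
\begin{equation}\label{Nup}
\big(e^{4\mu/\Lambda}-1\big)N\leq2\mu.
\end{equation}

On $\Sigma\setminus Z$ let
$$x=\frac{|q|^2}{|f|^2+|q|^2}\in[0,1].$$
On $\{fq\neq0\}$ consider the real $1$-forms $\theta_f=\Im(\nabla f/f)$ and $\theta_q=\Im(\nabla q/q)$, where $\nabla$ now denotes the covariant differential. They satisfy
$$d\theta_f=-\mu\,\omega,\qquad d\theta_q=-(\mu+K)\,\omega.$$
Let $\theta=\theta_f+\theta_q$ and $u=\log(|f|/|q|)$, and set
$$\Omega=du+i\theta=\frac{\nabla f}f-\overline{\Big(\frac{\nabla q}q\Big)}.$$
By \eqref{dirac},
$$\Omega(e_1+ie_2)=\sqrt\Lambda\Big(\frac qf+\frac{\bar f}{\bar q}\Big),\qquad\hbox{so that}\qquad|\Omega(e_1+ie_2)|^2=\frac\Lambda{x(1-x)}.$$
Moreover
$$4(du\wedge\theta)(e_1,e_2)=|\Omega(e_1-ie_2)|^2-|\Omega(e_1+ie_2)|^2,\qquad dx=-2x(1-x)\,du.$$
Together these give the pointwise inequality
\begin{equation}\label{jac}
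dx\wedge\theta\leq\frac\Lambda2\,\omega.
\end{equation}

Let $\Phi(x)=e^{4\mu x/\Lambda}-1$. Then $\Phi\geq0$, $\Phi'>0$ and $\frac\Lambda2\Phi'=2\mu(\Phi+1)$. Define
\begin{align*}
\beta&=\big(\Phi(1)-\Phi(x)\big)\theta_f-\Phi(x)\theta_q\\
&=\frac{\Phi(1)-\Phi(x)}{1-x}\,\frac{\Im(\bar f\nabla f)}{|f|^2+|q|^2}-\frac{\Phi(x)}x\,\frac{\Im(\bar q\nabla q)}{|f|^2+|q|^2}.
\end{align*}
The second expression shows that $\beta$ is smooth on $\Sigma\setminus Z$. From \eqref{jac} and $K\geq0$ we get
\begin{align*}
d\beta&=-\Phi'(x)\,dx\wedge\theta+\big((2\mu+K)\Phi(x)-\mu\Phi(1)\big)\omega\\
&\geq-\big(2\mu+\mu\Phi(1)\big)\omega
\end{align*}
on $\{fq\neq0\}$. By density, the inequality holds on all of $\Sigma\setminus Z$.

Near $p\in Z$, write $\phi=\arg z$ and $x_p=|\gamma_2|^2/(|\gamma_1|^2+|\gamma_2|^2)$. By \eqref{lead}, $x=x_p+O(|z|)$ and
$$\frac{\Im(\bar f\nabla f)}{|f|^2+|q|^2}=k_p(1-x_p)\,d\phi+O(1),\qquad\frac{\Im(\bar q\nabla q)}{|f|^2+|q|^2}=-k_px_p\,d\phi+O(1).$$
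Hence $\beta=k_p\Phi(1)\,d\phi+O(1)$. We remove small discs around the points of $Z$ and apply Stokes' theorem. A circle around $p$ has total angle $2\pi/\alpha_p$, so in the limit
$$-\Phi(1)\sum_p\frac{2\pi k_p}{\alpha_p}\geq-\big(2\mu+\mu\Phi(1)\big)|\Sigma|.$$
This is \eqref{Nup}.

\

By \eqref{Nlow} and \eqref{Nup}, $e^{4\mu/\Lambda}\leq1+\mu d^2$, which is equivalent to \eqref{logest}.
\end{proof}

It remains to construct the extremal sequence. Its spaces of Reeb orbits are thin flat cones, closed off by a short cap.

\begin{lemma}\label{ex}
There are Sasakian structures on $S^3$ with $K\geq0$, indexed by the large integers $k$, such that
$$\lambda_1\leq2\Big(1-\frac2k\Big)^{-2},\qquad d\leq2+\frac{2\pi}{\sqrt k}.$$
\end{lemma}

\begin{proof}
By rounding the corner of $\min\{t,k(1-t)\}$, choose a smooth concave function $h$ on $[0,1]$ with $h(t)=t$ on $[0,1-\frac2k]$ and $h(t)=k(1-t)$ near $t=1$. Put $a(t)=\int_0^th$ and $A=a(1)$. Then
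$$\frac12\Big(1-\frac2k\Big)^2\leq A\leq\frac12.$$

We view $S^3$ as $[0,1]\times(\R/2\pi\mathbb Z)^2$, with coordinates $(t,\theta_1,\theta_2)$, where the $\theta_1$-circle is collapsed at $t=0$ and the $\theta_2$-circle is collapsed at $t=1$. With $d\phi=d\theta_1-\frac1kd\theta_2$, define
$$\eta=a\,d\theta_1+\frac{A-a}k\,d\theta_2,\qquad g=dt^2+h^2d\phi^2.$$
For $0<t<1$ the form $\eta$ is contact, its Reeb field is $\xi=(\partial_{\theta_1}+k\partial_{\theta_2})/A$, and $d\eta=h\,dt\wedge d\phi$ is the area form of the transverse metric $g$.

For $t<1-\frac2k$ we use the local coordinates $z=te^{i(\theta_1-\theta_2/k)}$ and $s=A\theta_2/k$. Near $t=1$ we use $z=(1-t)e^{i(\theta_2-k\theta_1)}$ and $s=A\theta_1$. In both cases
\begin{equation}\label{heis}
\eta=ds+\frac12\Im(\bar z\,dz),\qquad g=|dz|^2.
\end{equation}
So we have a smooth Sasakian structure on $S^3$, with $K=-h''/h\geq0$.

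An oriented orthonormal frame of $H$ is
$$e_1=\partial_t,\qquad e_2=\frac1h\Big(\Big(1-\frac aA\Big)\partial_{\theta_1}-\frac{ka}A\partial_{\theta_2}\Big).$$
Hence $f=F(t)e^{i\theta_1}$ is CR if $F'/F=(1-a/A)/h$. A positive solution $F$ is a multiple of $te^{-t^2/4A}$ near $t=0$, and a multiple of $e^{-(1-t)^2/4A}$ near $t=1$. So $f$ is smooth on $S^3$. Its frequency is $1/A$, and therefore $\lambda_1\leq1/A$.

Every point is joined to the circle $C=\{t=0\}$ by an integral curve of $e_1$ of length at most $1$. The circle $C$ is a Reeb orbit of period $2\pi A/k\leq\pi/k$. By \eqref{heis}, the horizontal lift of a round circle through $z=0$ which encloses area $\tau$ moves a point of $C$ along $C$ by Reeb time $\pm\tau$. For $\tau\leq\pi/k$ such a circle has length at most $2\pi/\sqrt k$, and for large $k$ it stays in $\{|z|<1-\frac2k\}$. This gives the bound on $d$.
\end{proof}

We can now put these results together.

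\

\noindent\textit{Proof of Theorem \ref{main}.}
By Lemma \ref{approx} we may assume that $M$ is quasi-regular. Choose a solution $f$ of \eqref{eig} with $\lambda=\lambda_1$, and put $m=\mu d^2$.

If $f$ is CR, then $\mu=\lambda_1>0$, and \eqref{eight} is Corollary \ref{CR}. Suppose that $f$ is not CR. There are three cases.

\medskip

\noindent{\bf Case 1.} $m\leq\frac74$. Lemma \ref{can} gives $\lambda_1d^2\geq\pi^2-\frac74>8$.

\medskip

\noindent{\bf Case 2.} $\frac74<m<4$. Since $2\mu<8/d^2$, Corollary \ref{CR} shows that there is no nonzero CR function of frequency $\mu$ or $2\mu$. By Theorem \ref{zeros} and the elementary inequality $\log(1+m)\leq m/\sqrt{1+m}$,
$$\lambda_1d^2\geq m+4\sqrt{1+m}>\frac74+2\sqrt{11}>8.$$

\medskip

\noindent{\bf Case 3.} $m\geq4$. Lemma \ref{kod} gives $\lambda_1d^2\geq3m\geq12$.

\medskip

This proves \eqref{eight}. For the structures of Lemma \ref{ex} we have $\limsup_{k\to\infty}\lambda_1d^2\leq8$, and hence $\lambda_1d^2\to8$ by \eqref{eight}. \qed

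\section{Proof of Theorem \ref{high}}

When $n\geq2$, CR functions obey the gradient comparison with the usual trigonometric model.

\begin{theorem}\label{grad2}
Let $M$ be as in Theorem \ref{high}. Let $f$ be a CR function of frequency $\mu>0$ with $\max|f|=1$, and let $\lambda=n\mu$. Then
$$|\nabla\Re f|^2\leq\lambda(1-|f|^2).$$
Consequently $\lambda\geq\pi^2/d^2$.
\end{theorem}

\begin{proof}
By \eqref{comm}, $\nabla_{\bar k}f_j=-\mu\delta_{jk}f$. Differentiating once more and commuting derivatives, we get $\Delta\partial_bf=-(\lambda+2\mu)\partial_bf+Ric(\partial_bf)$, where $\partial_bf=(f_j)$. Since $|\nabla f|^2=\sum_j|f_j|^2$ and $Ric\geq0$,
$$\frac12\Delta|\nabla f|^2\geq\sum_{j,k}|\nabla_kf_j|^2-(\lambda+2\mu)|\nabla f|^2.$$
Fix $c>\lambda$. Since $\lambda\geq2\mu$, we have $2c-\lambda-2\mu>0$. Consider the function $P=\frac12|\nabla f|^2+c|f|^2$, and suppose that $\nabla f\neq0$ at a maximum point of $P$. At this point the equations $\nabla_kP=0$ read
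$$\sum_j(\nabla_kf_j)\overline{f_j}=-(2c-\mu)f_k\bar f.$$
By the Cauchy-Schwarz inequality, $\sum_{j,k}|\nabla_kf_j|^2\geq(2c-\mu)^2|f|^2$. Therefore
\begin{align*}
\Delta P&\geq(2c-\lambda-2\mu)|\nabla f|^2+\big((2c-\mu)^2-2c\lambda\big)|f|^2\\
&\geq(2c-\lambda-2\mu)\big(|\nabla f|^2+2c|f|^2\big)>0,
\end{align*}
which is impossible at a maximum. So $\nabla f=0$ there, and $P\leq c$ on $M$. Letting $c\downarrow\lambda$ and using $|\nabla\Re f|^2=\frac12|\nabla f|^2$, we obtain the gradient estimate.

It follows that $\arcsin(\Re f)$ is $\sqrt\lambda$-Lipschitz. Along the Reeb orbit of a maximum point of $|f|$, the function $\Re f$ takes both values $1$ and $-1$. Hence $\sqrt\lambda\,d\geq\pi$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{high}.}
Choose a solution $f$ of \eqref{eig} with $\lambda=\lambda_1$. If $f$ is CR, then $\lambda_1\geq\pi^2/d^2$ by Theorem \ref{grad2}. Otherwise Lemmas \ref{kod} and \ref{can} give
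$$\frac{\pi^2}{d^2}\leq\lambda_1+\mu\leq\Big(1+\frac1{n+2}\Big)\lambda_1,$$
which is the stated bound.

For the last assertion, take the product of a flat rectangular $2$-torus with sides $1$ and $\varepsilon^2$ and of $n-1$ flat square $2$-tori with side $\varepsilon$. All factors have area $\varepsilon^2$. So the product is the base of a Sasakian circle bundle with $Ric=0$ and Reeb period $\varepsilon^2$. If $x_1$ is the coordinate along the side of length $1$, then $\cos2\pi x_1$ is an eigenfunction, and $\lambda_1\leq4\pi^2$. The base has diameter $\frac12+O(\varepsilon)$. As in Lemma \ref{ex}, any two points of a fibre are at distance $O(\varepsilon)$. Hence $\lambda_1d^2\leq\pi^2+O(\varepsilon)$. \qed

\end{document}
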